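\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\title{A Dichotomy for Finding Induced Subgraphs in Graphs of Bounded Mim-Width}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Mathematics of computing~Graph algorithms}
\keywords{mim-width, induced subgraph problem, NP-hardness, complexity dichotomy, triangle-free subgraph}
\nolinenumbers

\newcommand{\mim}{\mathsf{mim}}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\best}{\mathsf{best}}

\begin{document}

\maketitle

\begin{abstract}
Otachi, Suzuki, and Tamura proved that, for every nontrivial hereditary property $\Pi$ of graphs that admits all cliques, \textsc{Induced $\Pi$ Subgraph} is NP-hard for graphs whose mim-width is at most some constant depending on $\Pi$.
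They asked what happens when $\Pi$ excludes a clique, starting with triangle-freeness.
We first make their theorem exact: for every $w\ge 2$, the problem is NP-hard at mim-width at most $w$ as soon as a single graph of mim-width at most $w$ violates $\Pi$.
We then answer their question by showing that \textsc{Induced $K_t$-free Subgraph} is NP-hard at linear mim-width~$2$ for every $t\ge3$, which is the smallest possible width.
This is one case of a complete classification.
Let $\FF$ be any finite set of graphs and let $w\ge2$.
Given a branch decomposition of mim-width at most $w$, \textsc{Induced $\FF$-free Subgraph} is solvable in polynomial time if $\FF$ contains both a complete graph and a complete bipartite graph (possibly edgeless), or if $\FF$ contains no graph of mim-width at most $w$.
In all other cases it is NP-hard.
The same classification holds for linear mim-width.
\end{abstract}

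\section{Introduction}

Width parameters explain why many NP-hard graph problems become easy on structured inputs.
For example, on graphs of bounded clique-width, a maximum vertex set satisfying a fixed $\mathsf{MSO}_1$ formula can be found in polynomial time~\cite{CMR00}.
Mim-width, introduced by Vatshelle~\cite{Vat12}, stays bounded on interval graphs, permutation graphs, and many other classes of unbounded clique-width~\cite{BV13}.
For this parameter the border of tractability is harder to see.
Given a branch decomposition of constant mim-width, \textsc{Independent Set}, \textsc{Feedback Vertex Set}, and \textsc{Odd Cycle Transversal} are solvable in polynomial time~\cite{BDJ23,BTV13,JKT20}, whereas \textsc{Clique} is NP-hard~\cite{Vat12}.

All four problems are equivalent to cases of \textsc{Induced $\Pi$ Subgraph}, which asks for a largest induced subgraph with a fixed hereditary property $\Pi$.
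On general graphs, this problem is NP-hard for every nontrivial $\Pi$ by the theorem of Lewis and Yannakakis~\cite{LY80}.
Otachi, Suzuki, and Tamura~\cite{OST24} showed that if $\Pi$ also admits all cliques, then the problem remains NP-hard for graphs of linear mim-width at most some constant depending on $\Pi$.
Their theorem leaves three questions, the second of which they posed explicitly.
\begin{itemize}
\item If $\Pi$ admits all cliques, at which width does the hardness begin?
\item Can the problem be NP-hard for bounded mim-width when $\Pi$ excludes a clique? In particular, what is the complexity of \textsc{Induced $K_3$-free Subgraph}?
\item Is there a criterion that separates the tractable properties from the hard ones?
\end{itemize}

\subsection{Our contributions}

We first consider a hereditary property $\Pi$ that admits all cliques.
If every graph of mim-width at most $w$ satisfies $\Pi$, then the problem is trivial on these graphs.
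We show that, for every $w\ge2$, it is NP-hard in all other cases, and likewise for linear mim-width (\Cref{thm:cliques}).
As in~\cite{OST24}, this includes the connected and dominating variants.
The bounds in~\cite{OST24} are stated in terms of an auxiliary graph $F$ determined by $\Pi$: they are $\mathsf{lmimw}(\ovl F)+2$ for linear mim-width, $\max\{2,\mathsf{mimw}(\ovl F)+1\}$ for mim-width, and $\max\{2,\mathsf{lmimw}(\ovl F)\}$ under an additional hypothesis.
Our threshold needs no such hypothesis and is optimal in the range $w\ge 2$.

We next remove the assumption that $\Pi$ admits all cliques.
Suppose that $\Pi$ excludes a clique but admits all bicliques, that is, all complete bipartite graphs.
If $\Pi$ is defined by finitely many forbidden induced subgraphs, then the problem is NP-hard already at linear mim-width~$2$ (\Cref{thm:bicliques}).
This covers \textsc{Induced $K_t$-free Subgraph} for every $t\ge3$ and answers the second question.
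Finiteness cannot simply be dropped, since the problem is tractable when $\Pi$ is the class of bipartite graphs.
Without finiteness, we still obtain NP-hardness at some constant width whenever $\Pi$ excludes a bipartite graph.

Finally, we give a polynomial-time algorithm for every finite set of forbidden induced subgraphs that contains a complete graph and a biclique (\Cref{thm:algo}).
Together, these results classify \textsc{Induced $\FF$-free Subgraph} for \emph{every} finite set $\FF$ and \emph{every} $w\ge2$ (\Cref{thm:dichotomy}).
Given a branch decomposition of (linear) mim-width at most $w$, the problem is
\begin{itemize}
\item trivial if no member of $\FF$ has (linear) mim-width at most $w$;
\item solvable in polynomial time if $\FF$ contains both a complete graph and a biclique; and
\item NP-hard otherwise.
\end{itemize}
We do not classify the case $w=1$, where the picture is different.
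There, \textsc{Induced $H$-free Subgraph} is tractable for every complete graph $H$, and we show that it is NP-hard for a certain graph $H$ with eleven vertices (\Cref{prop:one}).

\subsection{Previous work on mim-width}

Most known algorithms parameterized by mim-width are captured by the meta-theorem of Bergougnoux, Dreier, and Jaffke~\cite{BDJ23}, which builds on~\cite{BK21,BTV13}.
Our algorithm combines the representative sets of Bergougnoux and Kant\'e~\cite{BK21} with the idea, used for \textsc{Feedback Vertex Set} by Jaffke, Kwon, and Telle~\cite{JKT20}, of guessing a small vertex cover of the solution across a cut.
Sparse induced subgraphs have also been studied for the related parameter induced matching treewidth~\cite{BFK26}.
As usual, we assume that a decomposition is given.
Indeed, computing mim-width is para-NP-hard~\cite{BBD25}, and even deciding whether it is at most~$2$ is NP-hard~\cite{DLN25}.

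On the hardness side, the closest work is~\cite{OST24}.
Our proof of \Cref{thm:cliques} follows its plan, which is to complement the reduction of Lewis and Yannakakis~\cite{LY80} applied to a graph of large girth.
What we add is a choice of the gadget inside the width class and a decomposition that loses no width.
This plan produces solutions with large cliques, so \Cref{thm:bicliques} needs a different construction.
We lower the width by adding many harmless edges, a device that Bergougnoux and Jaffke~\cite{BJ25} used to prove \textsc{Hamiltonian Cycle} NP-hard at linear mim-width~$26$.
To keep these edges harmless for an arbitrary $\FF$, we use an ordered version of circular colorings.
\Cref{lem:descent} adapts the known fact that a circular coloring without a tight cycle can be improved~\cite{Gui93,Zhu01}; see~\cite{BH02} for circular colorings of the closely related convex-round graphs.

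\section{Preliminaries}

All graphs are finite and simple.
We write $\ovl G$ for the complement of $G$, $\alpha(G)$ for its independence number, and $N(X)$ for the union of the neighborhoods of the vertices in $X$.
The \emph{join} $G\vee G'$ is the disjoint union of $G$ and $G'$ together with all edges between them.
A \emph{biclique} is a complete bipartite graph $K_{a,b}$ with $a,b\ge0$; in particular, edgeless graphs are bicliques.
A \emph{blow-up} of $G$ replaces each vertex by a nonempty independent set, called its \emph{blob}, and each edge by all edges between the two blobs.
In the \emph{$t$-blow-up}, every blob has size $t$.

Let $Q^{(j)}$ be the graph obtained from $Q$ by subdividing every edge $j$ times.
Poljak~\cite{Pol74} observed that
\begin{equation}\label{eq:poljak}
\alpha(Q^{(2j)})=\alpha(Q)+j\,|E(Q)|.
\end{equation}
In particular, \textsc{Vertex Cover} is NP-hard for graphs of girth at least~$7$.

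\subsection{Mim-width}

For $A\subseteq V(G)$, let $\mim(A)$ be the largest $m$ for which there are $a_1,\dots,a_m\in A$ and $b_1,\dots,b_m\in V(G)\setminus A$ such that $a_ib_j\in E(G)$ if and only if $i=j$.
We call the edges $a_ib_i$ an \emph{induced matching across the cut} $(A,V(G)\setminus A)$.
A \emph{branch decomposition} of $G$ is a tree whose internal nodes have degree~$3$ and whose leaves are the vertices of $G$.
Each edge of the tree defines a cut of $G$, and the \emph{mim-width} of the decomposition is the maximum value of $\mim$ over these cuts.
The \emph{mim-width} $\mathsf{mimw}(G)$ is the minimum over all branch decompositions.
The \emph{linear mim-width} $\mathsf{lmimw}(G)$ is the minimum over those whose tree is a caterpillar.

For $w\ge1$, a linear branch decomposition of mim-width at most $w$ amounts to an ordering of $V(G)$ in which every prefix $A$ has $\mim(A)\le w$, and we work with such orderings.
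Restricting a decomposition or an ordering to an induced subgraph does not increase its mim-width.

\subsection{Graph properties and problems}

A \emph{property} $\Pi$ is a class of graphs closed under isomorphism.
It is \emph{hereditary} if it is closed under induced subgraphs, and \emph{nontrivial} if infinitely many graphs satisfy it and infinitely many violate it.
It \emph{admits all cliques} if it contains all complete graphs, and similarly for bicliques.
We write $\ovl\Pi=\{\ovl G: G\in\Pi\}$.
For a set $\FF$ of graphs, each with at least one vertex, a graph is \emph{$\FF$-free} if none of its induced subgraphs is isomorphic to a member of $\FF$.

A set $S\subseteq V(G)$ is a \emph{$\Pi$-set} if $G[S]\in\Pi$.
\textsc{Induced $\Pi$ Subgraph} asks for a largest $\Pi$-set, and the equivalent \textsc{$\Pi$ Vertex Deletion} asks for a smallest set whose complement is a $\Pi$-set.
In the \emph{connected} and \emph{dominating variants} of either problem, the set that is sought must also induce a connected subgraph or be a dominating set, respectively.
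Throughout, $\Pi$ is fixed, so any graph chosen in terms of $\Pi$ and $w$ alone has constant size.

\section{NP-hardness}

\subsection{Properties that admit all cliques}

\begin{theorem}\label{thm:cliques}
Let $w\ge2$, and let $\Pi$ be a hereditary property that admits all cliques and is violated by some graph of mim-width at most $w$.
Then \textsc{Induced $\Pi$ Subgraph}, \textsc{$\Pi$ Vertex Deletion}, and their connected and dominating variants are NP-hard for graphs given with a branch decomposition of mim-width at most $w$.
The same holds with linear mim-width and linear branch decompositions throughout.
\end{theorem}

We prove both versions together.
Let $\CC$ be the hereditary class of graphs whose complements have (linear) mim-width at most $w$.
By assumption, $\CC\not\subseteq\ovl\Pi$, and $\ovl\Pi$ contains all edgeless graphs.

For a connected graph $J$ and $c\in V(J)$, list the orders of the components of $J-c$ in non-increasing order.
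Let $\sigma(J)$ be the lexicographically smallest of these lists over all $c$, where a proper prefix counts as smaller.
This order on non-increasing lists of positive integers is a well-order.
The \emph{signature} of a graph is the pair consisting of the largest value of $\sigma$ on its components and the number of isomorphism types of components attaining this value.
Choose $F\in\CC\setminus\ovl\Pi$ with lexicographically smallest signature.

Let $J$ be a component of $F$ maximizing $\sigma$, and let $\ell$ be the number of components of $F$ isomorphic to $J$.
Let $F'$ be the union of the other components.
Since $F$ has an edge, $J\ne K_1$.
Choose $c\in V(J)$ attaining $\sigma(J)$, the vertex set $C$ of a largest component of $J-c$, and any $d\in C$.
Put $J_1=J[C\cup\{c\}]$ and $J_2=J-C$.

Let $(Q,k)$ be an instance of \textsc{Vertex Cover} in which $Q$ has girth at least~$7$, $Q$ has an edge, and $k<|V(Q)|$.
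We build a graph $Q^*$ from the vertex set $V(Q)$.
For each vertex $v$, add a copy of $J_2$ with $c$ identified with $v$.
For each edge $uv$, oriented arbitrarily, add a copy of $J_1$ with $c$ and $d$ identified with $u$ and $v$.
Let $L=\ell(k+2)$, let $H$ be the disjoint union of $L$ copies of $Q^*$ and $Lk+1$ copies of $F'$, and let $G=\ovl H$.

\begin{lemma}\label{lem:pieces}
A (linear) branch decomposition of $G$ of mim-width at most $w$ can be computed in polynomial time. In particular, $H\in\CC$.
\end{lemma}

\begin{proof}
Call the copies of $J_1$, $J_2$, and $F'$ used in the construction \emph{pieces}, and call the copies of vertices of $Q$ \emph{terminals}.
A piece is an induced subgraph of $H$ with at most two terminals.
Every edge of $H$ lies in a piece, every non-terminal lies in exactly one piece, and two pieces share at most one vertex.
Each piece $P$ is isomorphic to an induced subgraph of $F$, so $\ovl P$ has a (linear) branch decomposition $T_P$ of mim-width at most $w$.

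We construct a decomposition of $G$ whose restriction to each piece $P$ is $T_P$.
Start with any decomposition of the set of terminals, and insert the pieces one at a time.
In the linear case, reverse the ordering $T_P$ if necessary so that it agrees with the current ordering on the terminals of $P$, and then merge the two orderings.
In the general case, we may assume that $T_P$ has exactly two terminals $u$ and $v$, by adding arbitrary terminals to it as extra leaves.
Let $x_1,\dots,x_s$ be the internal nodes on the path from $u$ to $v$ in $T_P$.
Subdivide the edge at the leaf $u$ of the current tree $s$ times.
To the $i$-th new node, counted from $u$, attach the subtree of $T_P$ that hangs off the path at $x_i$.
In both cases, the restriction to $P$ is $T_P$ and the restriction to the previously inserted vertices is unchanged.

Next, every $6$-cycle of $H$ lies in one piece.
This is clear if the cycle has at most one terminal.
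Otherwise, the terminals cut it into paths, each of which joins the two terminals of a copy of $J_1$ inside that copy.
Three or more terminals would give a cycle of length at most~$6$ in $Q$.
So there are exactly two, and both paths lie in the same piece.

Suppose that $a_1b_1,\dots,a_mb_m$ is an induced matching of $G$ across a cut of our decomposition, with $m>w\ge2$.
For every $j\ge3$, the vertices $a_1,b_2,a_j,b_1,a_2,b_j$ form a $6$-cycle of $H$.
Hence the whole matching lies in the unique piece $P$ containing $a_1$ and $b_2$.
It is then an induced matching of $\ovl P$ across a cut of $T_P$, a contradiction.
\end{proof}

\begin{proof}[Proof of \Cref{thm:cliques}]
Suppose that $Q$ has a vertex cover $X$ of size at most $k$.
We claim that every component $K$ of $Q^*-X$ has $\sigma(K)<\sigma(J)$.
If $K$ contains no vertex of $Q$, then it has at most $|C|$ vertices, so all entries of $\sigma(K)$ are smaller than $|C|$.
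Otherwise, $K$ contains exactly one vertex $v$ of $Q$.
The components of $K-v$ are those of $J_2-c$ together with subgraphs of copies of $J_1-\{c,d\}$.
Their list of orders arises from $\sigma(J)$ by deleting the largest entry $|C|$ and inserting entries smaller than $|C|$.
This proves the claim.

Let $S$ be the union of the $L$ copies of $X$, so that $|S|\le Lk$.
By the claim, $H-S$ has a smaller signature than $F$.
By \Cref{lem:pieces}, $H-S\in\CC$.
Hence $H-S\in\ovl\Pi$, that is, $G-S\in\Pi$.
As $L\ge2$ and $\emptyset\ne X\ne V(Q)$, each of $S$ and $V(G)\setminus S$ meets two components of $H$.
Both sets are therefore connected and dominating in $G$.

Conversely, suppose that $|S|\le Lk$ and $G-S\in\Pi$.
Then $H-S$ has no induced copy of $F$.
Some copy of $F'$ avoids $S$, so in at least $L-\ell+1$ copies of $Q^*$ the set $S$ meets every induced copy of $J$.
Since $(L-\ell+1)(k+1)>Lk$, one of these copies of $Q^*$ contains at most $k$ vertices of $S$.
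Replace each such vertex that is not a terminal by the terminal playing the role of $c$ in its piece.
For each oriented edge $uv$, the copy of $J_1$ on $uv$ and the copy of $J_2$ at $u$ together induce $J$.
So the resulting set contains $u$ or $v$, and it is a vertex cover of $Q$ of size at most $k$.
\end{proof}

\subsection{Properties that admit all bicliques}

\begin{theorem}\label{thm:bicliques}
Let $\Pi$ be a hereditary property that admits all bicliques but not all cliques.
\begin{enumerate}
\item[(a)] If $\Pi$ is the class of $\FF$-free graphs for a finite set $\FF$, then \textsc{Induced $\Pi$ Subgraph} is NP-hard for graphs given with a linear branch decomposition of mim-width at most~$2$.
\item[(b)] If some bipartite graph violates $\Pi$, then there is a constant $w$ such that the problem is NP-hard for graphs given with a linear branch decomposition of mim-width at most $w$.
\end{enumerate}
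\end{theorem}

The case $\FF=\{K_3\}$ shows the main idea.
Take vertices $u_j,w_j,y_j$ for $j=1,2,\dots$, and add the edges $u_iw_j$, $w_iy_j$, and $y_iu_j$ for all $i\le j$.
The only triangles are the sets $\{u_j,w_j,y_j\}$.
If the vertices $y_j$ cannot be deleted, then a solution must omit $u_j$ or $w_j$ for every $j$.
These constraints behave like a matching.
Unlike a matching, they cost only mim-width~$2$, even if the vertices $w_j$ are placed last in an arbitrary order.
For general $\FF$, we replace the triangle by an extremal obstruction.

\subsubsection{Forcing vertices into the solution}

For a hereditary property $\Pi$, let $\Pi^\infty$ be the class of graphs all of whose blow-ups satisfy $\Pi$.
This class is hereditary and closed under blow-ups.

Let $\Psi$ be a property and let $\HH$ be a finite set of graphs outside $\Psi$.
For graphs $G$ and $R$ with $V(R)\subseteq V(G)$ and a set $I\subseteq V(R)$, write $G_I=G-(V(R)\setminus I)$.
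We say that $G$ \emph{encodes $R$ for $(\Psi,\HH)$} if, for every $I\subseteq V(R)$,
\begin{itemize}
\item $G_I\in\Psi$ when $I$ is independent in $R$; and
\item $G_I$ contains a member of $\HH$ as an induced subgraph otherwise.
\end{itemize}

\begin{lemma}\label{lem:forcing}
Fix a hereditary property $\Pi$ and a finite set $\HH$ of graphs outside $\Pi^\infty$.
Given a graph $R$, an integer $m\ge0$, and a graph $G$ that encodes $R$ for $(\Pi^\infty,\HH)$, one can compute in polynomial time a blow-up $G'$ of $G$ and an integer $m'$ such that $\alpha(R)\ge m$ if and only if $G'$ has a $\Pi$-set of size at least $m'$.
\end{lemma}

\begin{proof}
Choose $t$ such that the $t$-blow-up of every member of $\HH$ violates $\Pi$.
Let $n=|V(G)|$ and $B=V(G)\setminus V(R)$.
Give the vertices of $R$ blobs of size $a=tn$ and the vertices of $B$ blobs of size $b=(n+1)a$.
Put $m'=b|B|+am$.
If $I$ is an independent set of $R$ of size $m$, then the blobs of $B\cup I$ form a $\Pi$-set of size $m'$.

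Conversely, let $S$ be a $\Pi$-set with $|S|\ge m'$.
Call a vertex of $G$ \emph{heavy} if its blob contains at least $t$ vertices of $S$.
The other blobs contain fewer than $a$ vertices of $S$ in total.
If some vertex of $B$ were not heavy, then $|S|<b(|B|-1)+an+a=b|B|$, which is impossible.
So the heavy vertices form a set $B\cup I$ with $I\subseteq V(R)$.
From $m'\le |S|<b|B|+a|I|+a$ we get $|I|\ge m$.
Since $G'[S]$ contains the $t$-blow-up of $G_I$, the graph $G_I$ contains no member of $\HH$.
Hence $I$ is independent in $R$.
\end{proof}

Now let $\Pi$ be as in \Cref{thm:bicliques}.
Let $k$ be the largest integer with $K_k\in\Pi^\infty$; the assumptions give $2\le k<\infty$.
Define
\[
\Phi=\{J : J\vee K_{k-2}\in\Pi^\infty\}.
\]
Then $\Phi\subseteq\Pi$ is hereditary and closed under blow-ups.
It contains $K_2$, and hence all bicliques, but it does not contain $K_3$.
If $G$ encodes $R$ for $(\Phi,\HH)$, then $G\vee K_{k-2}$ encodes $R$ for $(\Pi^\infty,\{H\vee K_{k-2}:H\in\HH\})$.

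In the situation of~(a), let $h\ge3$ be an upper bound on the orders of the members of $\FF$.
A member of $\FF$ inside a blow-up meets at most $h$ blobs. Therefore,
\begin{equation}\label{eq:small}
\text{every graph outside $\Phi$ has an induced subgraph outside $\Phi$ of order at most $h$.}
\end{equation}

A blow-up may increase the mim-width of an ordering, so we use a slightly stronger condition.
A \emph{bad triple} for an ordering $\prec$ of $V(G)$ consists of edges $a_1b_1,a_2b_2,a_3b_3$ such that $a_i\preceq b_j$ for all $i,j$, and $a_ib_j\notin E(G)$ for all $i\ne j$.
We allow $a_i=b_j$ for $i\neq j$.
Note that the $a_i$ are pairwise distinct, and so are the $b_i$.

\begin{lemma}\label{lem:triple}
Given an ordering of $G$ without a bad triple, an ordering of mim-width at most~$2$ of any given blow-up of $G\vee K_{k-2}$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
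Append the vertices of $K_{k-2}$ to the ordering.
If $b_j$ in a bad triple were adjacent to all other vertices, then both vertices $a_i$ with $i\ne j$ would equal $b_j$, which is impossible.
The same applies to $a_j$, so there is still no bad triple.
Now replace each vertex by its blob.
An induced matching of size~$3$ across a prefix cut would project to a bad triple.
\end{proof}

By \eqref{eq:poljak} and \Cref{lem:forcing,lem:triple}, part~(a) reduces to the following task.
Given a graph $Q$, construct in polynomial time a graph $G$ that encodes $Q^{(2)}$ or $Q^{(4)}$ for $(\Phi,\HH)$, where $\HH$ is fixed, together with an ordering of $G$ without a bad triple.

\subsubsection{Circular models}

Let $p$ and $q$ be coprime positive integers with $p\ge2q$.
A \emph{$(p,q)$-model} $M$ consists of disjoint, linearly ordered, possibly empty sets $V_0,\dots,V_{p-1}$, indexed modulo $p$, and a digraph on their union.
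Every arc goes from some $V_i$ to $V_{i+q}$, and the arcs are \emph{monotone}:
\[
\text{if $x\to y$, \ $x'\le x$ in $V_i$, \ and $y\le y'$ in $V_{i+q}$, \ then $x'\to y'$.}
\]
The model defines a graph $G(M)$ on the same vertices.
For $0\le d<p$, vertices $x\in V_i$ and $y\in V_{i+d}$ are adjacent if and only if all of the following hold:
\[
q\le d\le p-q;\qquad x\to y \text{ if } d=q;\qquad y\to x \text{ if } d=p-q.
\]
For example, a directed triangle is a $(3,1)$-model of $K_3$.
Restricting a model to a subset of its vertices gives a $(p,q)$-model of the corresponding induced subgraph.

It is convenient to unroll a model.
List the $n$ vertices as $v_0,\dots,v_{n-1}$ by going through $V_0,\dots,V_{p-1}$, each in its own order.
For $0\le a<n$, let $c(a)\in\{0,\dots,p-1\}$ be the index with $v_a\in V_{c(a)}$.
Extend this to all integers by $v_{a+n}=v_a$ and $c(a+n)=c(a)+p$.
Write $a\Rightarrow b$ if either $c(b)-c(a)>q$, or $c(b)-c(a)=q$ and $v_a\to v_b$.
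The definitions translate into the following two statements:
\begin{align}
&\text{if $a\Rightarrow b$, \ $a'\le a$, \ and $b\le b'$, \ then $a'\Rightarrow b'$;}\label{eq:mono}\\
&\text{for $a\le b<a+n$, \ $v_av_b$ is an edge if and only if $a\Rightarrow b$ and $b\Rightarrow a+n$.}\label{eq:adj}
\end{align}

\begin{lemma}\label{lem:descent}
Let $M$ be a $(p,q)$-model with $n$ vertices and no directed cycle.
If $G(M)$ has an edge, then $G(M)$ has a $(p',q')$-model with $p'\le n$ and $p'/q'<p/q$.
\end{lemma}

\begin{proof}
Let $f(a)$ be the smallest $b$ with $a\Rightarrow b$.
By \eqref{eq:mono}, $f$ is non-decreasing, and $a\Rightarrow b$ if and only if $b\ge f(a)$.
Moreover, $f(a)>a$ and $f(a+n)=f(a)+n$.
Thus $f$ induces a map on the residues modulo $n$, and this map has a cycle, say of length $p'\le n$.
Let $\dots<o_{-1}<o_0<o_1<\cdots$ be the integers whose residues lie on this cycle, so that $o_{i+p'}=o_i+n$.
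On this set, $f$ is an increasing bijection.
Hence there is $q'\ge1$ with $f(o_i)=o_{i+q'}$ for all $i$.
Since the residues form a single cycle, $p'$ and $q'$ are coprime.

Applying $f$ exactly $p'$ times takes $o_0$ to $o_0+q'n$, and so raises $c$ by $q'p$.
Each application raises $c$ by at least $q$.
If each raised it by exactly $q$, we would obtain a closed directed walk in $M$.
Therefore $q'p>p'q$.

Define $c'(a)=i$ for $o_i\le a<o_{i+1}$.
If $c'(b)-c'(a)<q'$, then $b<f(o_{c'(a)})\le f(a)$, so $a\not\Rightarrow b$.
If $c'(b)-c'(a)>q'$, then $b\ge f(o_{c'(a)+1})\ge f(a)$, so $a\Rightarrow b$.
An edge of $G(M)$ gives $a\Rightarrow b\Rightarrow a+n$ for some $a$ and $b$, and hence $p'\ge2q'$.
Let $V'_i=\{v_a: c'(a)=i\}$, ordered by $a$, and draw an arc from $v_a$ to $v_b$ whenever $c'(b)-c'(a)=q'$ and $a\Rightarrow b$.
By \eqref{eq:mono}, this is a $(p',q')$-model.
Up to a shift of the indices, it has the same relation $\Rightarrow$ as $M$.
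By \eqref{eq:adj}, it defines the same graph.
\end{proof}

We now choose the obstruction for part~(a).
For a model, let $s$ be the largest order of a strongly connected component (\emph{strong component} for short) of its digraph, and let $\mu$ be the number of strong components of order $s$.
Consider all $(p,q)$-models with $p\le h$ and at most $h$ vertices whose graph is outside $\Phi$.
There are finitely many up to isomorphism, and one of them is the model of $K_3$.
Fix one, called $M$, for which $(p/q,s,\mu)$ is lexicographically smallest.
Then $2\le p/q\le3$.
Since $\Phi$ contains all edgeless graphs, \Cref{lem:descent} shows that $M$ has a directed cycle.
We distinguish the cases $p=2q$ and $p>2q$.

\subsubsection{The case $p=2q$}

We begin with a construction that we also use for part~(b).
Let $K$ be a graph with an edge $xy$, and let $Q$ be a graph.
Name the subdivision vertices of $Q^{(2)}$ so that each edge $e=uv$ becomes the path $u,(u,e),(v,e),v$.
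Let $G_0$ be the blow-up of $K$ in which $x$ has the blob $X=\{x\}\cup V(Q)$, $y$ has the blob $Y$ consisting of $y$ and all subdivision vertices, and all other blobs are singletons.
Obtain $G$ from $G_0$ as follows: for each edge $e=uv$ of $Q$, \emph{delete} the edges $u(u,e)$ and $v(v,e)$, and \emph{add} the edge $(u,e)(v,e)$.

\begin{lemma}\label{lem:bip-encode}
If $K\in\Phi$ and $K-xy\notin\Phi$, then $G$ encodes $Q^{(2)}$ for $(\Phi,\{K-xy,K_3\})$.
\end{lemma}

\begin{proof}
If $I$ is independent in $Q^{(2)}$, then $G_I$ is a blow-up of $K$.
If $I$ contains $v$ and $(v,e)$, then these two vertices and $V(K)\setminus\{x,y\}$ induce $K-xy$.
If $I$ contains $(u,e)$ and $(v,e)$, then they form a triangle with $x$.
\end{proof}

In a $(2,1)$-model, monotonicity allows us to merge the orders of $V_0$ and $V_1$ into one ordering $\prec$ such that, for $a\in V_1$ and $b\in V_0$, we have $a\prec b$ if and only if $a\to b$.
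Conversely, every merge defines a monotone set of arcs from $V_1$ to $V_0$.
Vertices $a\in V_1$ and $b\in V_0$ are adjacent if and only if $a\prec b$ and $b\to a$.

\begin{lemma}\label{lem:bip-width}
Suppose that $K$ has a $(2,1)$-model in whose merged ordering $y\in V_1$ immediately precedes $x\in V_0$.
Order $G$ by replacing $x$ with $X$ and $y$ with $Y$, placing the two ends of each added edge consecutively.
This ordering has no bad triple.
\end{lemma}

\begin{proof}
We regard $X$ as part of $V_0$ and $Y$ as part of $V_1$.
Every edge of $G_0$ has its earlier end in $V_1$ and its later end in $V_0$.
Monotonicity gives the following fact.
\begin{quote}
$(*)$ If $ab'\in E(G_0)$, $b\in V_0$, and $a\prec b\preceq b'$, then $ab\in E(G_0)$.
\end{quote}
Suppose that $a_1b_1,a_2b_2,a_3b_3$ is a bad triple.
The added edges are disjoint and join consecutive vertices, so the triple contains at most one of them.
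We may thus assume that $a_1b_1,a_2b_2\in E(G_0)$ and $b_1\prec b_2$.
By $(*)$, $a_2b_1\in E(G_0)$.
This edge must have been deleted, so $a_2\in Y$ and $b_1\in X$.

We claim that $a_3b_1\in E(G_0)$.
If $a_3b_3$ is an added edge, this holds because $a_3\in Y$.
Otherwise, $b_3$ lies in $V_0$ and comes after $a_2\in Y$.
Then either $b_3\in X$, so that $b_3$ and $b_1$ have the same neighbors in $G_0$, or $b_1\prec b_3$ and $(*)$ applies.
This proves the claim.

It follows that $a_3b_1$ was deleted, so $a_3\in Y$.
Hence $a_3$ and $a_2$ have the same neighbors in $G_0$, and $a_3b_2$ was deleted as well.
But each vertex of $Y$ is incident with at most one deleted edge, a contradiction.
\end{proof}

\begin{proof}[Proof of \Cref{thm:bicliques}(a) when $p=2q$]
Here $(p,q)=(2,1)$.
Among the $(2,1)$-models on the vertex set of $M$ whose graph is outside $\Phi$, take one with the most arcs, and let $H$ be its graph.
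Since $H$ is not a biclique, some arc is missing, by symmetry one from $V_1$ to $V_0$.
So in the merged ordering some $x\in V_0$ immediately precedes some $y\in V_1$.
Swapping $x$ and $y$ gives a model with the one additional arc $y\to x$.
By maximality, its graph $K$ is in $\Phi$.
In particular $K\ne H$, so $xy\in E(K)$ and $H=K-xy$.
\Cref{lem:bip-encode,lem:bip-width} now provide the required graph and ordering.
\end{proof}

\begin{proof}[Proof of \Cref{thm:bicliques}(b)]
Take a bipartite graph outside $\Pi$, and hence outside $\Phi$.
Add edges between its two sides one at a time until it becomes a biclique.
Along the way we find $K\in\Phi$ and $xy\in E(K)$ with $K-xy\notin\Phi$.
By \Cref{lem:bip-encode,lem:forcing}, it remains to bound the linear mim-width of a blow-up of $G\vee K_{k-2}$.
The graph $G[X\cup Y]$ is the result of our construction for $K_2$.
By \Cref{lem:bip-width,lem:triple}, its blow-up has an ordering of mim-width at most~$2$.
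Append the remaining blobs in any order.
Each of them contains at most one vertex of an induced matching on each side of a cut.
The mim-width is therefore at most $2+2(|V(K)|+k)$.
\end{proof}

\subsubsection{The case $p>2q$}

Now $2q<p\le3q$.
The \emph{concatenation} $M_1\oplus\dots\oplus M_r$ of disjoint $(p,q)$-models is defined as follows.
Its set $V_i$ lists the sets $V_i$ of $M_1,\dots,M_r$ in this order.
It keeps the arcs of every $M_j$, and for all $i$ and all $j<j'$ it has all arcs from the set $V_i$ of $M_j$ to the set $V_{i+q}$ of $M_{j'}$.
This is again a $(p,q)$-model, and its strong components are those of $M_1,\dots,M_r$.

Let $Z$ be a strong component of $M$ of order $s$, and let $M^Z$ be the restriction of $M$ to $Z$.
Since $M$ has a directed cycle, $s>1$ and $Z$ contains a directed cycle.
As $p$ and $q$ are coprime, $Z$ meets every $V_i$.

\begin{lemma}\label{lem:split}
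There are $(p,q)$-models $M^-$ and $M^+$, possibly empty, with $M=M^-\oplus M^Z\oplus M^+$.
\end{lemma}

\begin{proof}
Every vertex of $Z$ has an in-neighbor and an out-neighbor in $Z$, and every vertex with both belongs to $Z$.
By monotonicity, $x\in V_i$ has an in-neighbor in $Z$ if $x\ge\min(Z\cap V_i)$, and an out-neighbor in $Z$ if $x\le\max(Z\cap V_i)$.
Hence $Z\cap V_i$ is an interval of $V_i$.
Let $V^-$ and $V^+$ consist of the vertices below and above these intervals, respectively.

A vertex of $V^-$ has an out-neighbor in $Z$, so there is no arc from $Z$ to $V^-$.
Symmetrically, there is no arc from $V^+$ to $Z$.
An arc from $V^+$ to $V^-$ would give one from $Z$ to $V^-$ by monotonicity, so there is none.
Each vertex of $Z\cap V_{i+q}$ has an in-neighbor in $Z\cap V_i$, and so receives an arc from every vertex of $V^-\cap V_i$.
Symmetrically, all arcs from $Z\cap V_i$ to $V^+\cap V_{i+q}$ are present.
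By monotonicity, so are all arcs from $V^-\cap V_i$ to $V^+\cap V_{i+q}$.
The restrictions of $M$ to $V^-$ and $V^+$ are thus as required.
\end{proof}

Let $Q$ be a graph with edges $e_1,\dots,e_m$.
Let $M^Q$ be the model with vertex set $V(Q)$ in which all vertices lie in $V_q$.
Let $M^1,\dots,M^{2m}$ be copies of $M^Z$.
Let $M^g$ be the model with two vertices $g\in V_q$ and $g'\in V_{2q}$ and no arc.
Define
\[
M^*=M^Q\oplus M^-\oplus M^1\oplus\dots\oplus M^{2m}\oplus M^+\oplus M^g .
\]
From now on, $V_i$ refers to $M^*$.
In each $M^j$, choose vertices $u_j\in V_0$ and $w_j\in V_q$.
Let $R$ be the copy of $Q^{(4)}$ in which the edge $e_i=vv'$ becomes the path
\[
v,\ w_{2i-1},\ u_{2i-1},\ u_{2i},\ w_{2i},\ v'.
\]
Obtain $G$ from $G(M^*)$ by \emph{adding} the three edges $vw_{2i-1}$, $u_{2i-1}u_{2i}$, and $w_{2i}v'$ for every $i$.
Each added edge lies inside $V_0$ or inside $V_q$.

\begin{lemma}\label{lem:circ-encode}
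The graph $G$ encodes $R$ for $(\Phi,\{G(M),K_3\})$.
\end{lemma}

\begin{proof}
The vertex $g$ is adjacent to all of $V_0$, and $g'$ is adjacent to all of $V_q\setminus\{g\}$.
So if $I$ contains both ends of an added edge, then $G_I$ contains a triangle.
If $I$ contains $u_j$ and $w_j$, then $G_I$ contains all vertices of $M^-\oplus M^j\oplus M^+$.
These vertices span no added edge, and by \Cref{lem:split} they induce $G(M)$.

Suppose now that $I$ is independent in $R$.
Then $G_I$ contains no added edge, so it is the graph of a restriction of $M^*$.
This restriction misses at least one vertex of every $M^j$.
Each of its strong components is therefore a single vertex, a proper subset of a copy of $Z$, or a strong component of $M$ other than $Z$.
Hence none has order greater than $s$, and at most $\mu-1$ have order $s$.
The same is true of every further restriction.
If $G_I\notin\Phi$, then \eqref{eq:small} gives such a restriction with at most $h$ vertices whose graph is outside $\Phi$.
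This contradicts the choice of $M$.
\end{proof}

\begin{lemma}\label{lem:circ-width}
An ordering of $G$ without a bad triple can be computed in polynomial time.
\end{lemma}

\begin{proof}
Unroll $M^*$ and identify its vertices with the integers $0,\dots,n-1$, ordered by $<$.
Put
\[
U=V_0\cup\dots\cup V_{q-1},\qquad W=V_q\cup\dots\cup V_{p-q-1},\qquad Y=V_{p-q}\cup\dots\cup V_{p-1}.
\]
Since $p\le3q$, each of these is a union of at most $q$ consecutive sets $V_i$, and so is independent in $G(M^*)$.
Since $p>2q$, we have $V_q\subseteq W$.
Comparing the values of $c$ shows that, for all $u\in U$, $x\in W$, and $y\in Y$,
\begin{equation}\label{eq:auto}
x\Rightarrow u+n,\qquad y\Rightarrow x+n,\qquad\text{and}\qquad u\Rightarrow y\ \text{ if } u\in V_0 .
\end{equation}

We define the ordering $\prec$.
First merge $U$ and $Y$, each ordered by $<$, so that $y\prec u$ if and only if $y\Rightarrow u+n$.
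This is possible by \eqref{eq:mono}.
Then append $W\setminus V(R)$ in any order.
Finally, for each $v\in V(Q)$ in turn, append the vertices $w_j$ joined to $v$ by an added edge, followed by $v$.
By \eqref{eq:adj} and \eqref{eq:auto}, the edges $ab$ of $G$ with $a\prec b$ are exactly the following:
\begin{description}
\item[Type 1:] $a\in Y$ and $b\in U\cup W$ with $a\prec b$ and $b\Rightarrow a$;
\item[Type 2:] $a\in U$ and $b\in W$ with $a\Rightarrow b$;
\item[Type 3:] the added edges.
\end{description}

Suppose that $a_1b_1,a_2b_2,a_3b_3$ is a bad triple.
If $a_1b_1$ and $a_2b_2$ both have type~1, say with $a_1<a_2$, then $b_1\Rightarrow a_2$ by \eqref{eq:mono}, and $a_2b_1$ is an edge.
If both have type~2, say with $b_1<b_2$, then $a_1\Rightarrow b_2$, and $a_1b_2$ is an edge.
The added edges form stars, each centered at its last vertex, and different stars span disjoint intervals of $\prec$.
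Two edges of a bad triple span intersecting intervals, so two such edges of type~3 would share their later end.
Each of these conclusions is impossible.
We may therefore assume that $a_ib_i$ has type~$i$ for $i=1,2,3$.

We claim that $b_3\Rightarrow a_1$.
If $b_3\in V_0$, this follows from \eqref{eq:auto}.
Otherwise, $b_3\in V(Q)$ and $a_3\in W$.
Since $a_3\preceq b_1$, also $b_1\in W$.
The set $V(Q)$ is an initial segment of $W$ under $<$, and all its vertices have the same out-neighbors in $M^*$.
So $b_1\Rightarrow a_1$ implies $b_3\Rightarrow a_1$, directly if $b_1\in V(Q)$ and by \eqref{eq:mono} otherwise.
This proves the claim.
As $a_1\prec b_3$, the pair $a_1b_3$ is an edge of type~1, a contradiction.
\end{proof}

\Cref{lem:circ-encode,lem:circ-width} provide the required graph and ordering when $p>2q$.
This completes the proof of \Cref{thm:bicliques}.

\subsection{Mim-width 1}

Neither \Cref{thm:cliques} nor \Cref{thm:bicliques}(a) extends to width~$1$, unless $\mathrm{P}=\mathrm{NP}$.
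Graphs of mim-width at most~$1$ are perfect~\cite{Vat12}, and \textsc{Clique} is tractable on them; see~\cite{OST24}.
By perfection, their $K_t$-free induced subgraphs are exactly the $(t-1)$-colorable ones, and a largest one can be found in polynomial time from a given decomposition~\cite{BDJ23}.
(For $t=3$, this argument appears in~\cite{OST24}.)
Nevertheless, a single forbidden graph can make the problem hard at this width.

\begin{proposition}\label{prop:one}
Let $H$ be obtained from a path $v_1\dots v_7$ by attaching a triangle with two new vertices at each of $v_2$ and $v_6$.
Then \textsc{Induced $H$-free Subgraph} is NP-hard for graphs given with a branch decomposition of mim-width at most~$1$.
\end{proposition}

\begin{proof}
No two vertices of $H$ have the same neighborhood, so $\Pi^\infty=\Pi$ for the class $\Pi$ of $H$-free graphs.
Let $Q$ have vertex set $\{1,\dots,n\}$.
To build $G$, take \emph{points} $l_1,r_1,\dots,l_n,r_n$ in this order.
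Make each $a\in V(Q)$ adjacent to $l_a$ and $r_a$, and attach a triangle $\{a,y_a,y'_a\}$ to it.
For each edge $ab$ of $Q$ with $a<b$, add a vertex $z_{ab}$ adjacent to the points from $r_a$ to $l_b$.

If $I$ contains both ends of such an edge, then the path $l_a,a,r_a,z_{ab},l_b,b,r_b$ and the two attached triangles induce $H$ in $G_I$.
Conversely, $G$ has no triangles other than the attached ones.
So in an induced copy of $H$ in $G_I$, the vertices $v_2$ and $v_6$ are some $a,b\in I$.
The vertex $v_4$ is then adjacent to exactly one of $l_a,r_a$ and to exactly one of $l_b,r_b$, which forces $ab\in E(Q)$.
Thus $G$ encodes $Q$ for $(\Pi,\{H\})$, and \Cref{lem:forcing} applies.

For the width, first omit all vertices $y_a$ and $y'_a$.
List the points in order, and insert every other vertex just after its last neighbor.
Across any prefix cut, the neighborhoods of the later vertices are final segments of the earlier points, so this ordering has mim-width at most~$1$.
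In the corresponding tree, replace each leaf $a\in V(Q)$ by a subtree with leaves $a,y_a,y'_a$.
Then replace every leaf by a subtree on its blob.
The old cuts keep their values.
Each new cut has a side on which all vertices with a neighbor across the cut have the same neighbors across it, or a side consisting of the blobs of $a$ and one of $y_a,y'_a$.
We avoid the latter by making $y_a$ and $y'_a$ siblings.
The resulting decomposition has mim-width at most~$1$.
\end{proof}

\section{A polynomial-time algorithm and the dichotomy}

\subsection{Excluding a clique and a biclique}

\begin{theorem}\label{thm:algo}
Let $\FF$ be a finite set of graphs that contains a complete graph and a biclique, and let $w$ be fixed.
Then \textsc{Induced $\FF$-free Subgraph} is solvable in polynomial time for graphs given with a branch decomposition of mim-width at most $w$.
\end{theorem}

Let $G$ be the input graph, $n=|V(G)|$, and let $h$ be the largest order of a member of $\FF$.
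We call $S\subseteq V(G)$ \emph{feasible} if $G[S]$ is $\FF$-free.

\begin{lemma}\label{lem:cover}
There is a constant $\kappa=\kappa(\FF,w)$ with the following property.
If $S$ is feasible and $\mim(A)\le w$, then the edges between $S\cap A$ and $S\setminus A$ can be covered by at most $\kappa$ vertices of $S$.
\end{lemma}

\begin{proof}
By Ramsey's theorem, there is $r$ such that every graph with a $K_{r,r}$ subgraph contains $K_h$ or an induced $K_{h,h}$.
Hence $G[S]$ has no $K_{r,r}$ subgraph.
Take a maximal matching $a_1b_1,\dots,a_mb_m$ with $a_i\in S\cap A$ and $b_i\in S\setminus A$.
Color a pair $i<j$ red if $a_ib_j$ is an edge, blue if $a_jb_i$ is an edge and $a_ib_j$ is not, and green otherwise.
A red or blue clique on $2r$ indices gives a $K_{r,r}$ subgraph.
A green clique on $w+1$ indices gives an induced matching of size $w+1$ across the cut.
So $m$ is bounded by a Ramsey number, and the $2m$ matched vertices form the cover.
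\end{proof}

For a family $\XX$ of subsets of $A$ and a set $Y\subseteq V(G)\setminus A$, let $\best(\XX,Y)$ be the largest size of a set $X\in\XX$ such that $X\cup Y$ is feasible, or $-\infty$ if there is none.
A subfamily $\XX'\subseteq\XX$ \emph{represents} $\XX$ if $\best(\XX',Y)=\best(\XX,Y)$ for all such $Y$.

\begin{lemma}\label{lem:reduce}
Let $\mim(A)\le w$.
Given a family $\XX$ of subsets of $A$, a subfamily of size $O(n^{\kappa+w})$ that represents $\XX$ can be computed in time polynomial in $n$ and $|\XX|$.
\end{lemma}

\begin{proof}
Consider all pairs $(C,D)$ with $C\subseteq V(G)$, $D\subseteq V(G)\setminus(A\cup C)$, $|C|\le\kappa$, and $|D|\le w$.
A set $X\in\XX$ \emph{fits} $(C,D)$ if $C\cap A\subseteq X$ and there is no edge between $X\setminus C$ and $D$.
Its \emph{type} is the set of all induced subgraphs of $G[X\cup C]$ of order at most $h$, where the vertices in $C$ keep their names and all other vertices are unlabeled.
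For each $C$ there is only a constant number of types, and the type of a set can be computed in polynomial time.
For each pair and each type, keep one largest fitting set of that type, if there is one.

Suppose that $X\in\XX$ and $X\cup Y$ is feasible.
By \Cref{lem:cover}, some $C\subseteq X\cup Y$ with $|C|\le\kappa$ covers all edges between $X$ and $Y$.
Choose an inclusion-minimal $D\subseteq Y\setminus C$ with $N(D)\cap A=N(Y\setminus C)\cap A$.
By minimality, every vertex of $D$ has a neighbor in $A$ that is adjacent to no other vertex of $D$.
These pairs form an induced matching across the cut, so $|D|\le w$.
The set $X$ fits $(C,D)$.
Let $X'$ be the set kept for $(C,D)$ and the type of $X$, so that $|X'|\ge|X|$.
By the choice of $D$, neither $X\setminus C$ nor $X'\setminus C$ has a neighbor in $Y\setminus C$.

Suppose that $T\subseteq X'\cup Y$ induces a member of $\FF$.
Since the types agree, $G[T\cap(X'\cup C)]$ has an induced embedding into $G[X\cup C]$ that fixes $T\cap C$ and maps the other vertices into $X\setminus C$.
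Extending it by the identity on $T\cap(Y\setminus C)$ gives an induced embedding of $G[T]$ into $G[X\cup Y]$, a contradiction.
Hence $X'\cup Y$ is feasible.
\end{proof}

\begin{proof}[Proof of \Cref{thm:algo}]
Root the decomposition at a new node subdividing an edge, and let $A_t$ be the set of leaves below a node $t$.
From the leaves to the root, we compute a family $\XX_t$ that represents $2^{A_t}$.
At a leaf, take $\XX_t=2^{A_t}$.
At a node $t$ with children $a$ and $b$, let $\XX_t$ be the result of applying \Cref{lem:reduce} to
\[
\{X_a\cup X_b : X_a\in\XX_a,\ X_b\in\XX_b\}.
\]
To see that this family represents $2^{A_t}$, let $X\subseteq A_t$ and $Y\subseteq V(G)\setminus A_t$ be such that $X\cup Y$ is feasible.
We can first replace $X\cap A_a$ by a member of $\XX_a$, and then $X\cap A_b$ by a member of $\XX_b$, without losing feasibility or size.
All families have polynomial size.
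At the root, a largest feasible member of the computed family is an optimal solution.
\end{proof}

\subsection{The dichotomy}

\begin{theorem}\label{thm:dichotomy}
Let $\FF$ be a finite set of graphs and let $w\ge2$.
For graphs given with a branch decomposition of mim-width at most $w$, \textsc{Induced $\FF$-free Subgraph} is solvable in polynomial time if
\begin{enumerate}
\item[(i)] no member of $\FF$ has mim-width at most $w$, or
\item[(ii)] $\FF$ contains a complete graph and a biclique,
\end{enumerate}
and it is NP-hard otherwise.
The same holds with linear mim-width and linear branch decompositions throughout.
\end{theorem}

\begin{proof}
In case~(i), every input graph is $\FF$-free.
Case~(ii) is \Cref{thm:algo}.
Suppose that neither holds.
If $\FF$ contains no complete graph, then all complete graphs are $\FF$-free, and \Cref{thm:cliques} applies.
Otherwise, $\FF$ contains a complete graph but no biclique.
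Every induced subgraph of a biclique is a biclique, so all bicliques are $\FF$-free, and \Cref{thm:bicliques}(a) applies.
\end{proof}

The only graphs that are both complete graphs and bicliques are $K_1$ and $K_2$.
This settles the case of a single forbidden graph.

\begin{corollary}
Let $w\ge2$.
For graphs given with a (linear) branch decomposition of mim-width at most $w$, \textsc{Induced $H$-free Subgraph} is solvable in polynomial time if $H\in\{K_1,K_2\}$ or $H$ has (linear) mim-width greater than $w$, and it is NP-hard otherwise.
In particular, for every $t\ge3$, \textsc{Induced $K_t$-free Subgraph} is NP-hard at linear mim-width~$2$.
\end{corollary}

\section{Concluding remarks}

Two ranges remain unclassified.
The first is mim-width~$1$.
There, \textsc{Induced $H$-free Subgraph} is tractable when $H$ is complete or $H=P_3$~\cite{OST24}, and NP-hard for the graph in \Cref{prop:one}.
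We do not know a criterion that separates these cases.

The second consists of the properties that exclude a clique and have infinitely many minimal forbidden induced subgraphs.
\Cref{thm:bicliques}(b) covers those that admit all bicliques but not all bipartite graphs, although not with an optimal width.
Among those that admit all bipartite graphs, the condition of \Cref{thm:dichotomy} is no longer the right one.
For example, forbidding any finite nonempty set of odd cycles that includes the triangle gives an NP-hard problem at linear mim-width~$2$, while forbidding all odd cycles gives a tractable problem at every fixed width.
It would be interesting to determine which $\mathsf{MSO}_1$-definable hereditary properties behave like the latter.

\begin{thebibliography}{99}

\bibitem{BH02}
J.~Bang-Jensen and J.~Huang.
Convex-round graphs are circular-perfect.
\emph{J. Graph Theory}, 40(3):182--194, 2002.

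\bibitem{BV13}
R.~Belmonte and M.~Vatshelle.
Graph classes with structured neighborhoods and algorithmic applications.
\emph{Theoret. Comput. Sci.}, 511:54--65, 2013.

\bibitem{BBD25}
B.~Bergougnoux, \'E.~Bonnet, and J.~Duron.
Mim-width is paraNP-complete.
In \emph{ICALP 2025}. arXiv:2501.05638.

\bibitem{BDJ23}
B.~Bergougnoux, J.~Dreier, and L.~Jaffke.
A logic-based algorithmic meta-theorem for mim-width.
In \emph{SODA 2023}. arXiv:2202.13335.

\bibitem{BJ25}
B.~Bergougnoux and L.~Jaffke.
Hamiltonicity parameterized by mim-width is (indeed) para-NP-hard.
In \emph{IPEC 2025}. arXiv:2507.00612.

\bibitem{BK21}
B.~Bergougnoux and M.~M. Kant\'e.
More applications of the $d$-neighbor equivalence: acyclicity and connectivity constraints.
\emph{SIAM J. Discrete Math.}, 35(3):1881--1926, 2021.

\bibitem{BFK26}
H.~L. Bodlaender, F.~V. Fomin, and T.~Korhonen.
Finding sparse induced subgraphs on graphs of bounded induced matching treewidth.
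In \emph{SODA 2026}. arXiv:2507.07975.

\bibitem{BTV13}
B.-M. Bui-Xuan, J.~A. Telle, and M.~Vatshelle.
Fast dynamic programming for locally checkable vertex subset and vertex partitioning problems.
\emph{Theoret. Comput. Sci.}, 511:66--76, 2013.

\bibitem{CMR00}
B.~Courcelle, J.~A. Makowsky, and U.~Rotics.
Linear time solvable optimization problems on graphs of bounded clique-width.
\emph{Theory Comput. Syst.}, 33(2):125--150, 2000.

\bibitem{DLN25}
M.~Dupr\'e la Tour, M.~Lafond, and N.~Ndiaye.
On the hardness of recognizing graphs of small mim-width and its variants.
arXiv:2512.06186, 2025.

\bibitem{Gui93}
D.~R. Guichard.
Acyclic graph coloring and the complexity of the star chromatic number.
\emph{J. Graph Theory}, 17(2):129--134, 1993.

\bibitem{JKT20}
L.~Jaffke, O.~Kwon, and J.~A. Telle.
Mim-width II. The feedback vertex set problem.
\emph{Algorithmica}, 82(1):118--145, 2020.

\bibitem{LY80}
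J.~M. Lewis and M.~Yannakakis.
The node-deletion problem for hereditary properties is NP-complete.
\emph{J. Comput. Syst. Sci.}, 20(2):219--230, 1980.

\bibitem{OST24}
Y.~Otachi, A.~Suzuki, and Y.~Tamura.
Finding induced subgraphs from graphs with small mim-width.
In \emph{SWAT 2024}, volume 294 of \emph{LIPIcs}, pages 38:1--38:16. Full version: arXiv:2405.15492.

\bibitem{Pol74}
S.~Poljak.
A note on stable sets and colorings of graphs.
\emph{Comment. Math. Univ. Carolinae}, 15(2):307--309, 1974.

\bibitem{Vat12}
M.~Vatshelle.
\emph{New Width Parameters of Graphs}.
PhD thesis, University of Bergen, 2012.

\bibitem{Zhu01}
X.~Zhu.
Circular chromatic number: a survey.
\emph{Discrete Math.}, 229:371--410, 2001.

\end{thebibliography}

\end{document}
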